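\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal A}
\newcommand{\Lang}{\mathcal L}
\newcommand{\Eig}{\mathrm{Eig}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Delocalization without palindromes\\ for potentials of linear complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hof, Knill and Simon used palindromes to exclude eigenvalues of discrete
Schr\"odinger operators. We study what remains true without them. For every
subshift of linear complexity, and so for every primitive morphism, the
eigenvalues of all the operators of the subshift together form a set of
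packing dimension zero. Outside a single set of Hausdorff dimension zero,
none of the spectral measures has a zero-dimensional part. Hence almost sure
localization forces a zero-dimensional density of states. For primitive
morphisms, H\"older continuity of the density of states implies that of every
spectral measure. The bound on the eigenvalues fails for complexity
$n^{1+\delta}$.
\end{abstract}

\section{Introduction}

Let $\A\subset\R$ be a finite alphabet and $\Omega\subset\A^\Z$ a subshift.
Each $\omega\in\Omega$ defines a \emph{Schr\"odinger operator} on $\ell^2(\Z)$,
\[
(H_\omega u)(n)=u(n+1)+u(n-1)+\omega_n u(n).
\]
The standard models of one-dimensional quasicrystals arise when $\Omega$ is
generated by a primitive morphism, such as $a\mapsto ab,\ b\mapsto a$
(Fibonacci) or $a\mapsto ab,\ b\mapsto ba$ (Thue--Morse). If $\Omega$ is
minimal and aperiodic, no $H_\omega$ has absolutely continuous spectrum
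\cite{Kot,LS}. The spectral type is then a question about eigenvalues, and
this is where palindromes enter.

\begin{theorem}{\rm\cite{HKS}}\label{thm:hks}
If $\Omega$ is strictly ergodic and has arbitrarily long palindromic factors,
then $H_\omega$ has no eigenvalue for a dense $G_\delta$ set of $\omega$.
\end{theorem}

Hof, Knill and Simon introduced their class $\mathcal P$ of morphisms to supply
examples for this theorem. Labb\'e \cite{Lab} showed that a palindromic fixed
point of a primitive morphism need not be fixed by a nontrivial conjugate of a
morphism in this class. Moreover, a primitive morphism may produce no long
palindromes at all, as in the Rudin--Shapiro case \cite{All}.

The other classical tool is Gordon's lemma, which uses adjacent repetitions.
It excludes eigenvalues almost surely for primitive morphisms having a power of
exponent larger than $3$ \cite{Dam00}, and for nearly all codings of rotations
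by two intervals \cite{HP}. Combined with trace maps, it gives a result for
every $\omega$.

\begin{theorem}{\rm\cite{DKL}}\label{thm:dkl}
If $\Omega$ is Sturmian, no $H_\omega$ has an eigenvalue. If the partial
quotients of the slope have bounded averages, the spectral measures of
finitely supported vectors are H\"older continuous.
\end{theorem}

We refer to \cite{Dam07} for a survey. Both methods need special factors, so
neither says anything about an arbitrary primitive morphism.

Our only assumption is that the number of factors of length $n$ is $O(n)$.
This covers all primitive morphisms, all codings of rotations and of interval
exchanges by intervals, and all Arnoux--Rauzy words. We prove that the
eigenvalues of \emph{all} the operators $H_\omega$, usually uncountably many
operators, lie in one set of dimension zero. We also prove that outside one
zero-dimensional set of energies, no spectral measure has a zero-dimensional
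part (Theorem~\ref{thm:main}).

It follows that the density of states, which is only the average of the
spectral measures, decides whether they have positive dimension
(Corollary~\ref{cor:dos}). For primitive morphisms we obtain a criterion at
every energy and for every $\omega$. In particular, the conclusions of
Theorem~\ref{thm:dkl} hold if and only if the density of states is H\"older
continuous (Theorem~\ref{thm:lr}). Nothing of this kind is true for general
finitely valued potentials: the Anderson--Bernoulli model has a H\"older
continuous density of states and pure point spectrum \cite{CKM}. In fact
Theorem~\ref{thm:main} already fails for complexity $n^{1+\delta}$
(Proposition~\ref{prop:sharp}).

The proof rests on two observations. First, any second occurrence of a factor,
however far away, forces a solution of the eigenvalue equation to gain mass,
unless a certain Gram determinant grows by a large factor. Second, under linear
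complexity very few words avoid having many nested repetitions. The Gram
determinant, and the passage from solutions to spectral measures, come from the
power-law subordinacy theory of Jitomirskaya and Last \cite{JL} in the forms
developed in \cite{DKL,KKL,AJ}. We prove the versions that we use.

Section~2 fixes the notation, and Section~3 contains the statements and proofs.

\section{Definitions and notation}

\subsection{Combinatorics on words}

A \emph{subshift} is a nonempty closed shift-invariant set $\Omega\subset\A^\Z$.
Its \emph{language} $\Lang(\Omega)$ is the set of finite factors of its
elements, and $p(n)$ is the number of factors of length $n$. The subshift has
\emph{linear complexity} if there is $\kappa\geq1$ with $p(n)\leq\kappa n$ for
all $n\geq1$. It is \emph{linearly recurrent} if there is an integer $K$ such
that every factor of length $n$ occurs in every factor of length $Kn$.

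Primitive morphisms generate linearly recurrent subshifts. These are minimal,
uniquely ergodic and of linear complexity \cite{DHS,Dur}. Linear complexity and
linear recurrence both pass to images under sliding block codes, so potentials
that depend on finitely many neighbouring letters are included in our setting.

A \emph{period} of $w=w_1\cdots w_n$ is an integer $q$ with $1\leq q\leq n$ and
$w_i=w_{i+q}$ for $i\leq n-q$. We need the following fact
\cite[Theorem 8.1.4]{Lot}.

\begin{lemma}[Fine and Wilf]\label{lem:fw}
If $w$ has periods $q$ and $q'$ and $|w|\geq q+q'$, then $\gcd(q,q')$ is a
period of $w$.
\end{lemma}

The \emph{depth} of a word $w$ with $|w|\geq2$ is the largest $h$ for which $w$
has prefixes $y_0,\dots,y_h$ such that
\[
|y_0|\geq2\qquad\text{and}\qquad y_{l+1}\in y_l\,\A^*\,y_l\quad(0\leq l<h).
\]
Such nested words are known as sesquipowers \cite[Chapter 4]{Lot}. For
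instance, the palindromes $p_{k+1}=p_k\,aca\,p_{k-1}\,aca\,p_k$ of \cite{Lab}
have depth at least $k$. The definition asks for no symmetry, and puts no bound
on the distance between the two copies of $y_l$.

\subsection{Solutions}

Fix $\omega$. A \emph{solution at $z\in\mathbb C$} is a sequence $u$ such that
\[
u(n+1)+u(n-1)+\omega_nu(n)=zu(n)\qquad(n\in\Z).
\]
At real energies we use real solutions. The Wronskian
$W(u,v)=u(n)v(n+1)-u(n+1)v(n)$ of two solutions at $z$ does not depend on $n$.
Let $P_z(m,\cdot)$ be the solution with $P_z(m,m)=0$ and $P_z(m,m+1)=1$. For a
finite interval $I\subset\Z$, put
\[
\|u\|_I^2=\sum_{n\in I}|u(n)|^2,\qquad
D_z(I)^2=\sum_{m,n\in I,\ m<n}|P_z(m,n)|^2 .
\]
Since $u(m)v(n)-u(n)v(m)=W(u,v)P_z(m,n)$, Lagrange's identity gives
\begin{equation}\label{eq:gram}
\|u\|_I^2\,\|v\|_I^2-|\langle u,v\rangle_I|^2=|W(u,v)|^2D_z(I)^2 .
\end{equation}
The number $D_z(I)$ depends only on the word $w$ that $\omega$ spells on $I$,
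so we also write $D_z(w)$. It does not decrease when $I$ grows, and it is
unchanged by reversal of $w$. The terms with $n=m+1$ give
\begin{equation}\label{eq:trivial}
D_z(w)^2\geq|w|-1 .
\end{equation}

\begin{lemma}\label{lem:volterra}
Let $E,z\in\mathbb C$.
\begin{enumerate}[\rm (i)]
\item If a solution $u$ at $E$ and a solution $v$ at $z$ agree at $m$ and
$m+1$, and $I=[m+1,r]$, then $\|v-u\|_I\leq|z-E|\,D_E(I)\,\|v\|_I$.
\item If $|w|\geq2$, then $1/D_z(w)\leq1/D_E(w)+|z-E|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Variation of constants gives
$v(n)-u(n)=(z-E)\sum_{m<k<n}P_E(k,n)v(k)$. On $I$, this kernel has
Hilbert--Schmidt norm $D_E(I)$.

(ii) Apply (i) to $P_E(m,\cdot)$ and $P_z(m,\cdot)$ for each $m$, and sum the
squares. By the triangle inequality, $|D_z(w)-D_E(w)|\leq|z-E|D_E(w)D_z(w)$.
\end{proof}

\subsection{Spectral measures}

Let $\nu_\omega$ be the sum of the spectral measures of $H_\omega$ for the
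vectors $\delta_0$ and $\delta_1$. It has mass $2$ and depends weakly
continuously on $\omega$. Every spectral measure of $H_\omega$ is absolutely
continuous with respect to it, so its atoms are the eigenvalues of $H_\omega$.
We write $B(E,\eta)=[E-\eta,E+\eta]$ and
\[
\Eig(\Omega)=\{E\in\R: E\text{ is an eigenvalue of }H_\omega
\text{ for some }\omega\in\Omega\}.
\]
This is a countable union of compact sets. The \emph{density of states} of an
invariant probability measure $\mu$ on $\Omega$ is the measure
$N=\frac12\int\nu_\omega\,d\mu(\omega)$. A measure $\nu$ is \emph{H\"older
continuous} if $\nu(B(E,\eta))\leq C\eta^d$ for some $C,d>0$ and all $E,\eta$.

We use two standard facts \cite[Chapter 2]{Tes}. The first is the
eigenfunction expansion. Let $c_x,s_x$ be the solutions at $x$ whose values at
the sites $0,1$ are $(1,0)$ and $(0,1)$. There are real positive semidefinite
$2\times2$ matrices $R(x)$ of trace one such that, for real $f$ of finite
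support,
\begin{equation}\label{eq:parseval}
\|f\|^2=\int\widehat f(x)^{T}R(x)\widehat f(x)\,d\nu_\omega(x),
\qquad \widehat f(x)=(\langle f,c_x\rangle,\langle f,s_x\rangle)^T .
\end{equation}

The second concerns Weyl functions. Let $H_+$ and $H_-$ be the restrictions of
$H_\omega$ to $n\geq1$ and to $n\leq0$. For $\Im z>0$, put
$m_+=\langle\delta_1,(H_+-z)^{-1}\delta_1\rangle$ and
$m_-=\langle\delta_0,(H_--z)^{-1}\delta_0\rangle$. Both lie in the upper
half-plane, and
\begin{equation}\label{eq:borel}
F_\omega(z):=\int\frac{d\nu_\omega(x)}{x-z}
=\frac1{1/m_--m_+}+\frac1{1/m_+-m_-}.
\end{equation}
The solution $f$ at $z$ with $f(0)=1$ and $f(1)=-m_+$ satisfies
\begin{equation}\label{eq:weyl}
\Im z\,\sum_{n\geq1}|f(n)|^2=\Im m_+ .
\end{equation}

\subsection{Dimensions}

We call a Borel set \emph{zero-dimensional} if its Hausdorff dimension is zero.
A set has \emph{packing dimension zero} if, for every $s>0$, it is a countable
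union of sets of upper box dimension at most $s$. This implies Hausdorff
dimension zero \cite{Fal}.

\section{The dimension bound}

This section is devoted to the following result and its consequences.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a subshift of linear complexity over a finite alphabet
$\A\subset\R$.
\begin{enumerate}[\rm (i)]
\item The set $\Eig(\Omega)$ has packing dimension zero.
\item There is a zero-dimensional set $Z\subset\R$ such that
$\nu_\omega(S\setminus Z)=0$ for every $\omega\in\Omega$ and every
zero-dimensional set $S$.
\end{enumerate}
\end{theorem}

Minimality is not assumed, and the values of the potential are arbitrary. Both
parts follow from a covering estimate for the energies at which \emph{some}
spectral measure concentrates,
\[
\mathcal C_\alpha(\eta)=\{E\in\R:\ \nu_\omega(B(E,\eta))\geq\eta^\alpha
\text{ for some }\omega\in\Omega\}.
\]

\begin{proposition}\label{prop:cover}
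For all $\kappa\geq1$ and $0<s\leq1$ there is $\alpha=\alpha(\kappa,s)>0$ with
the following property. If $p(n)\leq\kappa n$ for all $n$, then for all small
$\eta$ the set $\mathcal C_\alpha(\eta)$ is covered by at most $\eta^{-s}$
intervals of radius $\eta$.
\end{proposition}

\subsection{Few words have small depth}

In this subsection $p(n)\leq\kappa n$ for all $n$. We say that $w$ occurs in
$y$ \emph{at shift $t$} if $y$ has a prefix in $\A^tw$. The first lemma is a
sliding window count, of a kind familiar in the study of linear complexity
\cite{Bos}.

\begin{lemma}\label{lem:slide}
Let $w$ be a nonempty word and let $2R\geq|w|$ be an integer. At most $5\kappa$
words $y\in\Lang(\Omega)$ of length $|w|+2R$ begin with $w$ and have no
occurrence of $w$ at a shift in $[1,R]$.
\end{lemma}

\begin{proof}
For each such $y$ and each integer $t\in[0,R]$, choose a factor of length
$|y|+\lfloor R\rfloor\leq5R$ in which $y$ occurs at shift $t$. Suppose that
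$(y,t)$ and $(y',t')$ give the same factor. If $t<t'$, then $w$ occurs in $y$
at shift $t'-t$, which is excluded. So $t=t'$ and $y=y'$. There are more than
$R$ values of $t$ and at most $5\kappa R$ factors.
\end{proof}

\begin{proposition}\label{prop:count}
Let $0<\theta\leq1$, and let $a\geq2$ satisfy $(3/2)^a\geq160\kappa/\theta$.
For all integers $h\geq1$ and $n\geq3$ there is a set $X$ of at most
$8\cdot3^{a(h+1)}n^\theta$ words with the following property. For every
$\omega\in\Omega$, the word $\omega_1\omega_2\cdots$ has a prefix in $X$ that
has length $n$ or depth at least $h$.
\end{proposition}

\begin{proof}
We define the prefix by following successive returns. We then encode it and
count the codes.

\medskip\noindent\emph{The prefix.}
Let $\mathbf x=\omega_1\omega_2\cdots$ and $w_0=\omega_1\omega_2$. Given a
prefix $w_j$, let $t_j\leq\infty$ be the least positive shift at which $w_j$
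occurs in $\mathbf x$. If $t_j$ is finite, let $w_{j+1}$ be the prefix of
length $|w_j|+t_j$. It begins and ends with $w_j$. Put
\[
\Gamma_0=1,\qquad
\Gamma_{j+1}=\Gamma_j\min\Bigl(1+\frac{t_j}{|w_j|},\ \frac32\Bigr).
\]
Stop after the first step $j$ for which $|w_j|+t_j\geq n$ or
$\Gamma_{j+1}\geq3^h$, and output the prefix of length $\min(n,|w_j|+t_j)$. The
final value $\Gamma=\Gamma_{j+1}$ is at most $3^{h+1}$. Let $X$ be the set of
all outputs.

Suppose that the output is shorter than $n$, so that $\Gamma\geq3^h$. Let
$j_0=0$, and let $j_{l+1}$ be the first index with
$\Gamma_{j_{l+1}}\geq2\Gamma_{j_l}$. Then $\Gamma_{j_l}\leq3^l$, so
$j_0,\dots,j_h$ all exist. The word $w_{j_{l+1}}$ begins and ends with
$w_{j_l}$ and is at least twice as long. Hence the output has depth at least
$h$.

\medskip\noindent\emph{Short steps.}
Call step $j$ \emph{short} if $t_j\leq|w_j|/2$, and \emph{long} otherwise. In a
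short step, $t_j$ is a period of $w_j$. By Lemma~\ref{lem:fw}, it is a multiple
of the least period $q$ of $w_j$. As $w_{j+1}$ has period $t_j$, it then has
period $q$, and the minimality of $t_j$ gives $t_j=q$. Thus $w_j$ determines
$w_{j+1}$.

A maximal run of short steps starts at a word $w$ whose least period is at
least $|w|/3$. This is clear for $w=w_0$. If $w=w_{j+1}$ follows a long step,
then $|w|<3t_j$, and a period of $w$ smaller than $t_j$ would contradict the
minimality of $t_j$. Least periods do not decrease when a word is extended. So
a run of $k$ short steps multiplies the length, and hence $\Gamma_j$, by at
least $1+k/3$.

\medskip\noindent\emph{Long steps.}
For a long step $j$, let $i\geq0$ be the largest integer such that
\[
R:=2^{i-1}|w_j|<\min(t_j,n).
\]
Given $w_j$ and $i$, Lemma~\ref{lem:slide} leaves at most $5\kappa$
possibilities for the prefix of $\mathbf x$ of length $|w_j|+2R$. Let $e$ be
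the rank of this prefix among them, in lexicographic order. Since
$2R\geq\min(t_j,n)$, this prefix determines the prefix of length
$\min(n,|w_j|+t_j)$. Also,
\begin{equation}\label{eq:long}
2^{i/2}\leq1+2^{i-1}\leq\frac{|w_j|+\min(t_j,n)}{|w_j|}.
\end{equation}

\medskip\noindent\emph{Counting.}
The output is therefore determined by the code
\[
\bigl(k_0,(i_1,e_1),k_1,\dots,(i_J,e_J),k_J\bigr),
\]
which lists the $J$ long steps and the numbers $k_l\geq0$ of short steps
around them. Every code that occurs satisfies
\[
(3/2)^J\prod_{l=0}^J(1+k_l/3)\leq\Gamma\leq3^{h+1},
\qquad \prod_{l=1}^J2^{i_l/2}\leq\frac{2n}{|w_0|}=n,
\]
where the second bound comes from \eqref{eq:long} by telescoping. Give each
code the weight
\[
(2/3)^{aJ}\prod_{l=0}^J(1+k_l/3)^{-a}\prod_{l=1}^J2^{-\theta i_l/2}.
\]
A code that occurs has weight at least $3^{-a(h+1)}n^{-\theta}$. On the other
hand, $\sum_{k\geq0}(1+k/3)^{-a}\leq4$ and
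$\sum_{i\geq0}2^{-\theta i/2}\leq4/\theta$. So the total weight of all codes is
at most
\[
4\sum_{J\geq0}\Bigl((2/3)^a\cdot4\cdot5\kappa\cdot\frac4\theta\Bigr)^J
\leq8.\qedhere
\]
\end{proof}

\subsection{Solutions grow along deep words}

The next lemma takes the place of the palindromic and Gordon arguments. It
holds for every potential.

\begin{lemma}\label{lem:growth}
Suppose that $w=\omega_1\cdots\omega_r$ has depth at least $h\geq1$. Then every
solution $u$ at a real energy $E$ satisfies
\[
\|u\|_{[1,r]}^2\geq\exp\bigl(h\,D_E(w)^{-2/h}\bigr)\,\bigl(u(1)^2+u(2)^2\bigr).
\]
\end{lemma}

\begin{proof}
Assume $u\neq0$. Let $y_0,\dots,y_h$ be as in the definition of depth. Put
$I_l=[1,|y_l|]$, $M_l=\|u\|_{I_l}^2>0$ and $D_l=D_E(y_l)$. The interval
$I_{l+1}$ contains an interval $I'$, disjoint from $I_l$, on which $\omega$
spells $y_l$. Thus $D_E(I')=D_l$ and $\|u\|_{I'}^2\leq M_{l+1}-M_l$.

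Choose the solution $v$ with $W(u,v)=1$ and $\langle u,v\rangle_{I_{l+1}}=0$.
By \eqref{eq:gram} on $I_{l+1}$, we have
$\|v\|_{I_{l+1}}^2=D_{l+1}^2/M_{l+1}$. By \eqref{eq:gram} on $I'$,
\[
D_l^2\leq\|u\|_{I'}^2\|v\|_{I'}^2\leq(M_{l+1}-M_l)\frac{D_{l+1}^2}{M_{l+1}}.
\]
With $x_l=D_l^2/D_{l+1}^2$, this gives $M_l/M_{l+1}\leq1-x_l\leq e^{-x_l}$.
Since $D_0\geq1$ and $D_h\leq D_E(w)$, the inequality of arithmetic and
geometric means yields
\[
\log\frac{M_h}{M_0}\geq\sum_{l<h}x_l\geq h\,(D_0/D_h)^{2/h}
\geq h\,D_E(w)^{-2/h}.\qedhere
\]
\end{proof}

We convert this into a bound on the spectral measure, in the spirit of
\cite{JL,DKL}.

\begin{lemma}\label{lem:spread}
There is a constant $C_0$, depending only on $\A$, with the following property.
Let $b>0$, $0<\eta<1$ and $E\in\R$. If $w=\omega_1\cdots\omega_r$ has depth at
least $h=\lceil b\log(1/\eta)\rceil$ and $D_E(w)\leq1/(4\eta)$, then
\[
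\nu_\omega(B(E,\eta))\leq C_0\,\eta^{\,b\exp(-2/b)} .
\]
\end{lemma}

\begin{proof}
We may assume that $B(E,\eta)$ meets the spectrum, so $|E-\omega_1|$ is bounded
in terms of $\A$. Let $I=[1,r]$. Let $f_1,f_2$ be an orthonormal basis of the
space of restrictions to $I$ of the solutions at $E$, extended by zero.

Let $v$ be a solution at some $x\in B(E,\eta)$ with $v(0)^2+v(1)^2=1$, and let
$u$ be the solution at $E$ with the same values at $0$ and $1$. Then
$u(1)^2+u(2)^2\geq c$, where $c>0$ depends only on $\A$.
Lemma~\ref{lem:volterra}(i) gives $\|v-u\|_I\leq\frac14\|v\|_I$, and so
$\|v-u\|_I\leq\frac13\|u\|_I$. The projection of $v$ on the span of $f_1,f_2$
therefore has norm at least $\frac23\|u\|_I$. We have
$D_E(w)^{-2/h}\geq\eta^{2/h}\geq e^{-2/b}$, so Lemma~\ref{lem:growth} gives
\[
\langle f_1,v\rangle^2+\langle f_2,v\rangle^2\geq\tfrac49\|u\|_I^2
\geq\tfrac49\,c\,\eta^{-b\exp(-2/b)} .
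\]
Each $R(x)$ is a convex combination of matrices $\xi\xi^T$ with $\xi$ a unit
vector. Summing \eqref{eq:parseval} over $f_1$ and $f_2$, we obtain
$2\geq\frac49c\,\eta^{-b\exp(-2/b)}\,\nu_\omega(B(E,\eta))$.
\end{proof}

\subsection{Words that determine the spectral measure}

When $D_E$ is large on both sides of the origin, the rest of the potential
hardly affects the spectral measure near $E$. This is a form of Weyl's limit
circle estimate.

\begin{lemma}\label{lem:compare}
Suppose that $\omega$ and $\omega'$ agree on $[1-r',r]$, and that $D_E([1,r])$
and $D_E([1-r',0])$ are both at least $1/(4\eta)$. Then
\[
\nu_\omega(B(E,\eta))\leq1458\,\eta\,\Im F_{\omega'}(E+i\eta).
\]
\end{lemma}

\begin{proof}
Let $z=E+i\eta$ and $I=[1,r]$. Lemma~\ref{lem:volterra}(ii) gives
$D_z(I)\geq1/(5\eta)$. Let $f,f'$ be the solutions in \eqref{eq:weyl} for
$\omega$ and $\omega'$. They satisfy the same equation on $I$, where their
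Wronskian is $m_+-m_+'$. By \eqref{eq:gram} and \eqref{eq:weyl},
\[
|m_+-m_+'|^2\leq\frac{\|f\|_I^2\|f'\|_I^2}{D_z(I)^2}\leq25\,\Im m_+\,\Im m_+' .
\]
The hyperbolic distance $\rho$ between $m_+$ and $m_+'$ thus satisfies
$\cosh\rho\leq27/2$, so $\rho\leq\log27$. The same holds for $m_-$ and $m_-'$.

In each of the variables $m_\pm$, the right side of \eqref{eq:borel} is a
holomorphic self-map of the upper half-plane. By the Schwarz--Pick lemma,
$F_\omega(z)$ and $F_{\omega'}(z)$ are at distance at most $2\log27$. Hence
$\Im F_\omega(z)\leq729\,\Im F_{\omega'}(z)$. Finally,
$\nu_\omega(B(E,\eta))\leq2\eta\,\Im F_\omega(z)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Let $\theta=s/16$, take $a$ as in Proposition~\ref{prop:count}, and set
\[
b=\frac{s}{8a\log3},\qquad\alpha=\frac b2\,e^{-2/b}\leq\frac s4 .
\]
For small $\eta$, let $h=\lceil b\log(1/\eta)\rceil$ and
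$n=\lceil\eta^{-2}\rceil+1$. Below, $C$ denotes constants independent of
$\eta$. Proposition~\ref{prop:count} gives a set $X_+$ with
\[
|X_+|\leq C\eta^{-ab\log3-2\theta}=C\eta^{-s/4}.
\]
The reflection $k\mapsto1-k$ preserves the complexity and the measures
$\nu_\omega$. So we also get a set $X_-$, with the same bound, for the words
$\omega_0\omega_{-1}\cdots$. Assign to each $\omega$ a pair
$(w_-,w_+)\in X_-\times X_+$ of prefixes as in that proposition. This divides
$\Omega$ into at most $C\eta^{-s/2}$ classes.

Suppose that $\nu_\omega(B(E,\eta))\geq\eta^\alpha$. We claim that
$D_E(w_\pm)\geq1/(4\eta)$. For a word of length $n$, this follows from
\eqref{eq:trivial}. For a word of depth at least $h$, the opposite inequality
would give $\eta^\alpha\leq C_0\eta^{2\alpha}$ by Lemma~\ref{lem:spread}, which
is false for small $\eta$.

Now fix a class and an element $\omega'$ of it. Let $E_1,\dots,E_q$ be points
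at mutual distances at least $\eta$, such that for each $k$ some $\omega$ in
the class has $\nu_\omega(B(E_k,\eta))\geq\eta^\alpha$. By the claim and
Lemma~\ref{lem:compare},
\[
\frac{q\,\eta^\alpha}{1458}\leq\sum_k\eta\,\Im F_{\omega'}(E_k+i\eta)
=\int\sum_k\frac{\eta^2}{(x-E_k)^2+\eta^2}\,d\nu_{\omega'}(x)\leq10 ,
\]
because the integrand is at most $2\sum_{j\geq0}(1+j^2)^{-1}<5$. Taking a
maximal such family, we cover the energies contributed by this class with at
most $C\eta^{-\alpha}$ intervals of radius $\eta$. Over all classes, we use at
most $C\eta^{-3s/4}\leq\eta^{-s}$ intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<s\leq1$, let $\alpha=\alpha(\kappa,s)$, and put
$A_j=\mathcal C_\alpha(2^{-j})$. These sets are compact, because $\Omega$ is
compact and $(\omega,E)\mapsto\nu_\omega(B(E,2^{-j}))$ is upper semicontinuous.

(i) An eigenvalue is an atom of some $\nu_\omega$, so it lies in $A_j$ for all
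large $j$. By Proposition~\ref{prop:cover}, each set $\bigcap_{j\geq k}A_j$ has
upper box dimension at most $s$. As $s$ is arbitrary, (i) follows.

(ii) Let $Z_s=\bigcap_k\bigcup_{j\geq k}A_j$. Since
$\sum_j2^{js}2^{-js'}<\infty$ for $s'>s$, this set has Hausdorff dimension at
most $s$. Hence $Z=\bigcap_{l\geq1}Z_{1/l}$ is zero-dimensional.

Let $S$ be zero-dimensional and $S_k=S\setminus\bigcup_{j\geq k}A_j$. An
interval of length $\ell\leq2^{-k}$ that meets $S_k$ has $\nu_\omega$-measure
at most $(2\ell)^\alpha$. Since $S_k$ has zero $\alpha$-dimensional Hausdorff
measure, $\nu_\omega(S_k)=0$. Therefore $\nu_\omega(S\setminus Z_s)=0$ for
every $s$, and $\nu_\omega(S\setminus Z)=0$.
\end{proof}

\subsection{The density of states}

An average of point measures can be absolutely continuous. Under linear
complexity this cannot happen to the measures $\nu_\omega$, because the
exceptional sets of Theorem~\ref{thm:main} do not depend on $\omega$.

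\begin{corollary}\label{cor:dos}
Let $\Omega$ have linear complexity, and let $N$ be the density of states of an
invariant probability measure $\mu$.
\begin{enumerate}[\rm (i)]
\item If $H_\omega$ has pure point spectrum for $\mu$-almost every $\omega$,
then $N$ is carried by a set of packing dimension zero.
\item $N$ vanishes on all zero-dimensional sets if and only if almost every
$\nu_\omega$ does. In that case almost no $H_\omega$ has an eigenvalue.
\item $N$ is carried by a zero-dimensional set if and only if almost every
$\nu_\omega$ is.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), $N$ is carried by $\Eig(\Omega)$. By Theorem~\ref{thm:main}(ii), a
measure $\nu_\omega$ vanishes on all zero-dimensional sets if and only if it
vanishes on $Z$. It is carried by such a set if and only if it is carried by
$Z$. The same holds for $N$, by integration. Since $N$ vanishes on a Borel set
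exactly when almost every $\nu_\omega$ does, (ii) and (iii) follow.
\end{proof}

In case (ii), the time-averaged moments of the position, for the initial state
$\delta_0$, almost surely grow at least like a power of time \cite{Las}.

For linearly recurrent subshifts we can locate the exceptional energies and
remove the word ``almost''. By minimality, all the $H_\omega$ then have the same
spectrum $\Sigma$. Put
\[
\Pi_L(E)=\max\{|P_E(m,n)|:\ \omega\in\Omega,\ 0<n-m\leq L\}.
\]
The entries of transfer matrices are numbers $\pm P_E(m,n)$, so $\Pi_L(E)$
measures their growth.

\begin{theorem}\label{thm:lr}
Let $\Omega$ be linearly recurrent, for instance generated by a primitive
morphism. For $E\in\Sigma$, the following are equivalent:
\begin{enumerate}[\rm (i)]
\item $N(B(E,\eta))=O(\eta^d)$ for some $d>0$;
\item $\Pi_L(E)$ grows at most polynomially in $L$;
\item $\sup_{\omega\in\Omega}\nu_\omega(B(E,\eta))=O(\eta^\alpha)$ for some
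$\alpha>0$.
\end{enumerate}
The measure $N$ is H\"older continuous if and only if all the $\nu_\omega$ are,
with common constants. Finally, if $E\in\Eig(\Omega)$, then
\[
\lim_{\eta\to0}\frac{\log N(B(E,\eta))}{\log\eta}=0 .
\]
\end{theorem}

Thus, for an aperiodic primitive morphism with H\"older continuous density of
states, every $H_\omega$ has purely singular continuous spectrum. The proof
needs one more lemma.

\begin{lemma}\label{lem:quasimode}
If $\Omega$ is linearly recurrent with constant $K$, then for all $E\in\Sigma$
and $L\geq1$,
\[
N\bigl(B(E,4/\Pi_L(E))\bigr)\geq\frac1{7K^2L}.
\]
\end{lemma}

\begin{proof}
We first find $\omega\in\Omega$ and a solution $u$ at $E$ with $|u|\leq u(0)=1$.
Energies with a nonzero polynomially bounded solution are dense in the spectrum
\cite{Tes}. Take such solutions $u_k$ at energies $E_k\to E$. Move the origin
to a point where $|u_k(n)|e^{-|n|/k}$ is largest, and normalize. Then
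$u_k(0)=1$ and $|u_k(n)|\leq e^{|n|/k}$. A subsequence of these solutions and of
the shifted potentials converges, which gives $u$ and $\omega$.

Let $r=K(L+1)$ and $\Pi=\Pi_L(E)$. By linear recurrence, there are
$1\leq m<n\leq r$ with $|P_E(m,n)|=\Pi$ for this $\omega$. Define
\[
\varphi(k)=
\begin{cases}
u(k), & 0\leq k\leq m,\\
u(k)-u(n)P_E(m,k)/P_E(m,n), & m\leq k\leq n,\\
0, & k\geq n,
\end{cases}
\]
and cut $u$ off in the same way on the left of the origin. For $k\geq0$, the
sequence $(H_\omega-E)\varphi$ vanishes except at $m$ and $n$. Its value at $m$
is $-u(n)/P_E(m,n)$. Its value at $n$ is $\varphi(n-1)=u(m)/P_E(m,n)$, by
constancy of the Wronskian with $P_E(m,\cdot)$. So $\varphi$ is supported in
$[-r,r]$, and
\[
\|(H_\omega-E)\varphi\|\leq2/\Pi,\qquad\|\varphi\|\geq1 .
\]

Let $M=K(2r+1)\leq5K^2L$ and $B=B(E,4/\Pi)$. Every $\omega'\in\Omega$ contains
$\omega_{-r}\cdots\omega_r$ within $[1,M]$. Translating and normalizing
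$\varphi$, we get a unit vector $\psi$ supported in $[1,M]$ with
$\|(H_{\omega'}-E)\psi\|\leq2/\Pi$. By Chebyshev's inequality,
\[
\sum_{k=1}^M\langle\delta_k,1_B(H_{\omega'})\delta_k\rangle
\geq\langle\psi,1_B(H_{\omega'})\psi\rangle\geq\frac34 .
\]
Integrating over $\omega'$ gives $MN(B)\geq3/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lr}]
A prefix $y$ of $\omega_1\omega_2\cdots$ occurs again within the next $K|y|$
letters. Hence the prefix $w^{(h)}$ of length $L_h=2(K+1)^h$ has depth at least
$h$. Also, $D_E(w^{(h)})\leq L_h\Pi_{L_h}(E)$.

If (i) holds, Lemma~\ref{lem:quasimode} gives $\Pi_L(E)=O(L^{1/d})$, which is
(ii). If (ii) holds, then $D_E(w^{(h)})\leq C(K+1)^{qh}$ for some $C,q>0$ and
all $\omega$ and $h$. Take $b=1/(2q\log(K+1))$ and
$h=\lceil b\log(1/\eta)\rceil$. Then $D_E(w^{(h)})=O(\eta^{-1/2})$, so
Lemma~\ref{lem:spread} applies for small $\eta$ and gives (iii). Integration
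over $\omega$ shows that (iii) implies (i).

Uniform constants in (i) give uniform constants in (iii). Since $\nu_\omega$ is
supported in $\Sigma$, this proves the statement on H\"older continuity.

Finally, let $E$ be an eigenvalue of $H_\omega$. Applied to the eigenfunction,
Lemma~\ref{lem:growth} gives $hD_E(w^{(h)})^{-2/h}\leq C$ for all $h$. Thus
$D_E(w^{(h)})\geq(h/C)^{h/2}$, and $\Pi_L(E)$ grows faster than every power of
$L$. Given $\varepsilon>0$, apply Lemma~\ref{lem:quasimode} with
$L=\lceil\eta^{-\varepsilon}\rceil$. For small $\eta$ we get
$N(B(E,\eta))\geq\eta^\varepsilon/(14K^2)$.
\end{proof}

\subsection{A counterexample beyond linear complexity}

The exponent of the complexity in Theorem~\ref{thm:main} cannot be increased.
We use barriers at geometrically growing distances, as in \cite{Zla}.

\begin{proposition}\label{prop:sharp}
For every $\delta>0$ there is a subshift $\Omega$ on two letters with
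$p(n)=O(n^{1+\delta})$ such that $\Eig(\Omega)$ has positive Hausdorff
dimension.
\end{proposition}

\begin{proof}
Let $M$ be a large integer, and let $\lambda$ be large in terms of $M$.
Consider all sequences $0=n_0<n_1<\cdots$ with
$n_j-n_{j-1}\in\{M^j,M^j+1,M^j+2\}$. Put $\omega_n=\lambda$ if $n\leq0$ or $n$
is one of the $n_j$, and $\omega_n=0$ otherwise. Let $\Omega$ be the subshift
generated by these words.

Consider a factor of length $n$ that contains a $0$ and at least two letters
$\lambda$. It is determined by the index $j=O(\log n)$ of the first $n_j$ that
it meets, by the position of $n_j$ in it, and by the gaps $n_i-n_{i-1}$ with
$M^i\leq n$. There are $O(n)$ other factors. So
$p(n)=O(n^{1+\log3/\log M}\log n)$, which is $O(n^{1+\delta})$ for large $M$.

Let $T(E)=\bigl(\begin{smallmatrix}E&-1\\1&0\end{smallmatrix}\bigr)$. Its
powers are uniformly bounded for $E$ near $1$. The three directions
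$T(1)^{-e}(0,1)^T$, $e=0,1,2$, are distinct. So we can fix $c>0$, a compact
interval $J_0$ around $1$, and disjoint closed arcs
$\Theta_0,\Theta_1,\Theta_2$ of the projective line, with the following
property. For $E\in J_0$, the arc $T(E)^e\Theta_e$ consists of the directions
$(\xi,1)^T$ with $\xi$ in a bounded interval containing $[-c,c]$.

For $E\in J_0$, let $u$ be the solution that decays at $-\infty$. Let
$U_n=(u(n+1),u(n))^T$, and let $\vartheta_n(E)$ be a continuous angle of
$U_n$. By the usual Sturm--Pr\"ufer formula, $\vartheta_n$ is monotone in $E$
and
\begin{equation}\label{eq:prufer}
|\vartheta_n'(E)|=\|U_n\|^{-2}\sum_{k\leq n}u(k)^2 .
\end{equation}
Given $n_1,\dots,n_j$, call a compact interval $J\subset J_0$ \emph{good} if
$|u(n_i+1)/u(n_i)|\leq\sqrt\lambda$ on $J$ for $1\leq i\leq j$, and the last of
these ratios takes both values $\pm\sqrt\lambda$. For $j=0$, the good interval
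is $J_0$.

Let $J$ be good and $m=n_j+M^{j+1}-1$. We claim that $\vartheta_m$ varies over
$J$ by at least $\pi-O(\lambda^{-1/2})$. For $j=0$ this holds for large $M$,
because the rotation angle of $T(E)$ is strictly monotone. For $j\geq1$, the
angle $\vartheta_{n_j}$ has this variation. The bounded matrix $T(E)^{m-n_j}$
preserves the estimate when its $E$ is frozen, and its dependence on $E$ only
adds rotation in the same sense.

Therefore $\vartheta_m$ crosses at least two of the arcs $\Theta_e$ entirely.
For each of two such $e$, put $n=n_{j+1}=m+1+e$. During the crossing, the ratio
$\xi=u(n)/u(n-1)$ runs through $[-c,c]$. Since
$u(n+1)/u(n)=E-\lambda-1/\xi$, the crossing contains a good interval for
$n_1,\dots,n_{j+1}$. On that interval $|1/\xi|\geq\lambda/2$, so
\begin{equation}\label{eq:decay}
\|U_n\|\leq4\lambda^{-1/2}\|U_{n-1}\| .
\end{equation}
By \eqref{eq:prufer}, $|\vartheta_m'|\leq C_1^{\,j+1}$ for some
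$C_1=C_1(M,\lambda)$. Hence the two new good intervals are at distance at least
$c_1C_1^{-j}$, with $c_1>0$ independent of $j$.

We have built a binary tree of nested intervals. Each infinite branch defines a
word $\omega\in\Omega$, and we choose an energy in the intersection of its
intervals. By \eqref{eq:decay}, the mass of $u$ between $n_j$ and $n_{j+1}$ is
$O((CM/\lambda)^j)$ with $C$ absolute. So this energy is an eigenvalue of
$H_\omega$. Branches that separate at level $j$ give energies at distance at
least $c_1C_1^{-j}$. These energies therefore form a set of Hausdorff dimension
at least $\log2/\log C_1$.
\end{proof}

\section{Conclusion}

Palindromes and powers are needed, at most, to deal with a set of energies of
dimension zero. We have not shown that this set is free of eigenvalues. When
the spectrum is itself zero-dimensional, our results give no information on the
spectral type, and they do not decide it for the Rudin--Shapiro morphism. The
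conditions of Theorem~\ref{thm:lr} can also fail inside a large spectrum. The
Thue--Morse spectrum has Hausdorff dimension one \cite{LL}, yet it contains
energies at which the transfer matrices grow like $e^{c\sqrt n}$ \cite{LQY}.

Corollary~\ref{cor:dos} and Theorem~\ref{thm:lr} reduce the dimensional side of
the problem to a single measure. It remains to describe, in terms of the
morphism, when the density of states has positive dimension. It would also be
interesting to know whether Theorem~\ref{thm:main} holds for operators of
finite range. The proof of Lemma~\ref{lem:growth} uses the fact that the space
of solutions has dimension two.

\end{document}
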